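\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{RMK}[THM]{Remark}
\newtheorem{QUE}[THM]{Question}
\newtheorem*{MAINA}{Theorem~\ref{main}}
\newtheorem*{MAINB}{Theorem~\ref{sl3}}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\title[$q$-series identities via the $\g$ colored Jones polynomials]{$q$-series identities via the $\g$ colored Jones polynomials for the $(2,2m)$-torus link}
\author{Claude}
\date{Autonomous unpublished manuscript}

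\begin{document}
\begin{abstract}
For every simple Lie algebra $\g$ and every dominant weight $\lambda$, we show that the invariants of the antiparallel $(2,2m)$-torus link colored by $n\lambda$ have a tail. We compute it as a false theta series and as an explicit $q$-hypergeometric multisum. Yuasa obtained an identity of this kind for $\mathfrak{sl}_3$ and one-row colors. For regular $\lambda$ we obtain multisums for the higher rank false theta functions. The same method gives Rogers-Ramanujan type identities for every $\g$. We also prove an Andrews-Gordon identity for the full $\mathfrak{sl}_3$ false theta function.
\end{abstract}
\maketitle

\section{Introduction}
The Andrews-Gordon identities~\cite{Andrews74} extend the Rogers-Ramanujan identities to all odd moduli. Armond and Dasbach~\cite{AD11} recovered them by computing in two ways the \emph{tail} of the $(2,2m+1)$-torus knot, that is, the limit of its normalized colored Jones polynomials. For the $(2,2m)$-torus link $T(2,2m)$ the tail is a false theta function. Write $(a;q)_k=\prod_{s=0}^{k-1}(1-aq^s)$ and $(q)_k=(q;q)_k$.

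\begin{THM}[The $\mathfrak{sl}_2$ identity, Hajij~\cite{Hajij16}]\label{hajij}
For $m\geq2$,
\[
\sum_{j\geq0}q^{m(j^2+j)-j}(1-q^{2j+1})=(q)_\infty\sum_{k_1\geq\dots\geq k_{m-1}\geq0}
\frac{q^{\sum_s(k_s^2+k_s)}}{(q)_{k_{m-1}}^2\prod_{s=1}^{m-2}(q)_{k_s-k_{s+1}}}.
\]
\end{THM}

Yuasa found an analogue by applying $A_2$ skein theory to the color $(n,0)$.

\begin{THM}[The one-row $\mathfrak{sl}_3$ identity, Yuasa~\cite{Yuasa18}]\label{yuasa}
For $m\geq1$,
\[
\sum_{j\geq0}q^{m(j^2+2j)-2j}\frac{(1-q^{j+1})^3(1+q^{j+1})}{1-q}
=(q)_\infty\!\!\sum_{k_1\geq\dots\geq k_m\geq0}
\frac{q^{-2k_m+\sum_s(k_s^2+2k_s)}}{(q)_{k_m}^2\prod_{s=1}^{m-1}(q)_{k_s-k_{s+1}}}.
\]
\end{THM}

He later treated the parallel orientation, again with one-row colors~\cite{Yuasa20}. Bringmann, Kaszian and Milas~\cite{BKM} observed that the series in Theorem~\ref{yuasa} is, up to a factor $1-q$, the diagonal part of the $\mathfrak{sl}_3$ false theta function. That function belongs to a family attached to root systems, which gives the characters of the singlet vertex algebras~\cite{BM17}. Hypergeometric formulas for the full $\mathfrak{sl}_3$ function with $m=2$ are in~\cite{BKMZ}. Kanade~\cite{Kanade23} obtained the $\mathfrak{sl}_N$ singlet characters as one-row tails of $(N,Nm)$-torus links, with the search for multisum formulas as a motivation. For tails of torus knots in higher rank see~\cite{GV17,Kanade24}. Multisums with a product side are known in type $A_2$~\cite{ASW,Warnaar}, and recently Huang, Lau and Ono~\cite{HLO} proved a family in type $A$ of any rank, with sums different from ours.

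In this paper both the Lie algebra and the color are arbitrary. Let $\g$ be simple, with rank $r$, Coxeter number $h$ and positive roots $\Delta_+$. Short roots have square length $2$, and we put $q_\alpha=q^{(\alpha,\alpha)/2}$ and $q_i=q_{\alpha_i}$. For a dominant weight $\lambda$, let $S=\{i\mid(\lambda,\alpha_i)=0\}$. Let $\Delta_S\subset\Delta_+$ be the set of positive roots of the corresponding Levi subalgebra, and $V_\mu^S$ the space of its invariants in the irreducible module $V_\mu$.

\begin{MAINA}
For all $\g$, $\lambda$ and $m\geq1$, the tail of $T(2,2m)$ colored by $n\lambda$ exists and equals both sides of
\begin{multline*}
\sum_{\mu}\dim V_\mu^S\;q^{\frac m2(\mu,\mu+2\rho)-(\mu,\rho)}
\frac{\prod_{\alpha\in\Delta_+}(1-q^{(\mu+\rho,\alpha)})}{\prod_{\alpha\in\Delta_S}(1-q^{(\rho,\alpha)})}\\
=\prod_{i=1}^r(q_i;q_i)_\infty^{h(m-1)}\prod_{\alpha\in\Delta_S}(q_\alpha;q_\alpha)_{(\rho,\alpha^\vee)-1}\cdot G(\bi,\by).
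\end{multline*}
\end{MAINA}

Here $G(\bi,\by)$ is the multisum of Definition~\ref{multisum}, and $\bi,\by$ are given in~\eqref{word}. Each of its terms is a sign times a power of $q$ with quadratic exponent times a ratio of $q$-Pochhammer symbols. The left-hand sides of Theorems~\ref{hajij} and~\ref{yuasa} are the cases $(\mathfrak{sl}_2,\omega_1)$ and $(\mathfrak{sl}_3,\omega_1)$. For simply laced $\g$ and regular $\lambda$, the left-hand side is the false theta function of~\cite{BM17}, up to a power of $q$. Theorem~\ref{product} is the companion identity with a product side, also for every $\g$.

The sums $G$ do not have the nested shape of Theorems~\ref{hajij} and~\ref{yuasa}. They are higher rank relatives of the sums with double poles in~\cite{JSM,KMR}, and of the traces that C\'ordova and Shao~\cite{CS} conjectured to be vertex algebra characters. For $\mathfrak{sl}_3$ we also obtain the nested shape for regular $\lambda$, which covers all colors left open by Theorem~\ref{yuasa}.

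\begin{MAINB}
For $m\geq2$,
\begin{multline*}
\sum_{\substack{a,b\geq1\\ a\equiv b\bmod3}}\min(a,b)\,q^{\frac m3(a^2+ab+b^2-3)-a-b+2}(1-q^a)(1-q^b)(1-q^{a+b})\\
=(q)_\infty^3\sum_{\substack{k_1\geq\dots\geq k_{m-1}\geq0\\ l_1\geq\dots\geq l_{m-1}\geq0}}
\frac{q^{\sum_s(k_s^2-k_sl_s+l_s^2+k_s+l_s)}}{\prod_{s=1}^{m-2}(q)_{k_s-k_{s+1}}(q)_{l_s-l_{s+1}}}\cdot
\frac{(q)_{k+l}^2}{(q)_k^3(q)_l^3(q)_{k+l+1}},
\end{multline*}
where $k=k_{m-1}$ and $l=l_{m-1}$.
\end{MAINB}

To prove Theorem~\ref{main}, we write the tail as a weighted trace of braid operators on zero weight spaces and evaluate this trace in a Fock space. The form on the Fock space is a version of Lusztig's form on the modified quantum group~\cite[Chapter~26]{Lusztig}. Its expansion in chord diagrams is due to Khovanov and Lauda~\cite{KL}, and the weighted trace is related to the twist forms of Habiro and L\^e~\cite{HL}. We prove directly what we need of these. Theorem~\ref{sl3} uses the $A_2$ Bailey lemma of Andrews, Schilling and Warnaar~\cite{ASW}.

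Section~2 collects formulas for operators on zero weight spaces. Section~3 defines the multisums and proves the trace formula. Section~4 computes the tail and derives the identities.

\section{Zero weight spaces and some formulas}
Let $Q$ be the root lattice, $W$ the Weyl group, $\varepsilon$ its sign character and $\rho$ the Weyl vector. Put $|\eta|^2=(\eta,\eta)$, $d_i=|\alpha_i|^2/2$, $v=q^{1/2}$ and $v_i=v^{d_i}$. The letter $\mu$ always ranges over the dominant weights in $Q$. Define $c(\mu)=\frac12(\mu,\mu+2\rho)$ and
\begin{equation}\label{M}
M_\mu=q^{|\mu|^2/2}\prod_{\alpha\in\Delta_+}(1-q^{(\mu+\rho,\alpha)})=\sum_{w\in W}\varepsilon(w)q^{|\mu+\rho-w\rho|^2/2}.
\end{equation}
The second equality is Weyl's denominator formula. We write $V[\eta]$ for a weight space and $a_\nu=\sum_w\varepsilon(w)e^{w\nu}$.

\begin{LEM}\label{gauss}
$\sum_\mu M_\mu\dim V_\mu[\eta]=q^{|\eta|^2/2}$ for $\eta\in Q$.
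\end{LEM}
\begin{proof}
The series $a_\rho\sum_{\eta\in Q}q^{|\eta|^2/2}e^\eta$ is anti-invariant under $W$, and its coefficient of $e^{\mu+\rho}$ is $M_\mu$. Hence it equals $\sum_\mu M_\mu a_{\mu+\rho}$. Divide by $a_\rho$.
\end{proof}

We work over $\mathbb K=\mathbb R((v))$, ordered by the sign of the lowest coefficient, with $\|a\|=2^{-\ord_va}$. A positive semidefinite symmetric form over $\mathbb K$ defines a seminorm $\|x\|=\|\langle x,x\rangle\|^{1/2}$. The Cauchy-Schwarz inequality holds over any ordered field. Hence $\|\langle x,z\rangle\|\leq\|x\|\|z\|$ and $\|x+z\|\leq\max(\|x\|,\|z\|)$, and the latter is an equality for orthogonal vectors. In particular orthogonal projections have norm at most $1$. For an operator $a$ on a finite-dimensional definite space, an orthogonal basis shows that $\|\tr a\|\leq\|a\|$ and $\|\tr a^*a\|=\|a\|^2$. In a complete space, a series whose terms tend to $0$ converges and may be rearranged freely.

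We regard $V_\mu$ as a module over the quantum group of $\g$ over $\mathbb K$. Its generators satisfy
\begin{equation}\label{comm}
E_iF_j-F_jE_i=\delta_{ij}[(\eta,\alpha_i^\vee)]_i\quad\text{on weight }\eta,\qquad [n]_i=\frac{v_i^n-v_i^{-n}}{v_i-v_i^{-1}}.
\end{equation}
For any operator $X_i$ indexed by $i$ we put $X_i^{(k)}=X_i^k/[k]_i!$. The contravariant form on $V_\mu$, for which $E_i^*=F_i$, is positive definite for all real $v>0$, hence also over $\mathbb K$. The eigenvalues of $F_iE_i$ are products $[a]_i[b]_i$ with $a,b=O(|\mu|)$. Therefore a fixed noncommutative polynomial $u$ in the $E_i$ and $F_i$ satisfies
\begin{equation}\label{growth}
\|u|_{V_\mu}\|\leq2^{O(1+|\mu|)},\qquad\text{whereas}\qquad\|M_\mu\|=2^{-|\mu|^2}.
\end{equation}

For fixed $i$, the \emph{spin $j$ part} of $V_\mu$ is the sum of the irreducible submodules of dimension $2j+1$ for the $i$-th quantum $\mathfrak{sl}_2$. Different spin parts are orthogonal.

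\begin{DEF}
For $y\in\mathbb R[[v]]$, let $R_i(y)$ be the operator on $V_\mu[0]$ that acts on the spin $j$ part by
\[
\prod_{s=1}^j\frac{y-q_i^s}{1-yq_i^s}.
\]
\end{DEF}

Clearly $\|R_i(y)\|\leq1$, and $R_i(q_i)$ is the projection onto spin $0$. We use two known facts.
\begin{itemize}
\item[(F1)] The operators $T_i=R_i(0)$ are Lusztig's braid operators $T'_{i,1}$ on $V_\mu[0]$~\cite[Chapters~5 and~39]{Lusztig}. They are defined over $\mathbb Z[v^{\pm1}]$ and give the action of $W$ at $v=1$. The full twist is $(T_1\cdots T_r)^h=T_{w_0}^2$~\cite{BS}, and it acts on $V_\mu[0]$ by the ribbon eigenvalue $q^{c(\mu)}$~\cite{KR}.
\item[(F2)] For a reduced expression $w=s_{j_1}\cdots s_{j_\ell}$, put $\beta_t=s_{j_\ell}\cdots s_{j_{t+1}}\alpha_{j_t}$. Then
\[
R_w=R_{j_1}(q^{(\rho,\beta_1)})\cdots R_{j_\ell}(q^{(\rho,\beta_\ell)})
\]
depends only on $w$. Indeed, $R_i(q_i^t)$ acts on spin $j$ by $\prod_{s=1}^j[s-t]_i/[s+t]_i$, so $R_w$ is the dynamical Weyl group operator $A_w(-2\rho)$ of Etingof and Varchenko~\cite[Sections~3 and~4.1]{EV}.
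\end{itemize}

\begin{LEM}\label{projector}
If $w_S$ is the longest element of $\langle s_i\mid i\in S\rangle$, then $\tr(R_{w_S}|V_\mu[0])=\dim V_\mu^S$.
\end{LEM}
\begin{proof}
The space $V_\mu^S$ consists of the vectors of weight $0$ that have spin $0$ for every $i\in S$. Each factor of $R_{w_S}$ fixes it pointwise. For $i\in S$, choose a reduced expression with $j_1=i$. Then $\beta_1=-w_S\alpha_i$ is a simple root of the same length as $\alpha_i$, so the leftmost factor is $R_i(q_i)$. Thus $R_{w_S}$ is a projection onto $V_\mu^S$.
\end{proof}

\begin{LEM}\label{expansion}
Put
\[
N_{i,k}=\sum_{l+s=k}\frac{(-v_i)^s}{(q_i;q_i)_s}F_i^{(l)}E_i^{(l)},\qquad C_i(y)=\frac{(q_i;q_i)_\infty}{(q_iy;q_i)_\infty}.
\]
On $V_\mu[0]$ we have $\|N_{i,k}\|\leq2^{|\mu|^2/2}$ and
\[
R_i(y)=C_i(y)\sum_{k\geq0}(-v_i)^k(y;q_i)_kN_{i,k}.
\]
\end{LEM}
\begin{proof}
On spin $j$, the operator $F_i^{(l)}E_i^{(l)}$ vanishes for $l>j$. For $l\leq j$ it is the scalar
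\[
\frac{[j+l]_i!}{[l]_i!^2\,[j-l]_i!}=(-v_i)^l\frac{(q_i^{-j};q_i)_l(q_i^{j+1};q_i)_l}{(q_i;q_i)_l^2},
\]
of order $-d_i(2jl-l^2)\geq-d_ij^2$. If spin $j$ occurs in $V_\mu[0]$, then $j\alpha_i$ is a weight of $V_\mu$, so $2d_ij^2\leq|\mu|^2$. This proves the bound.

Now sum over $s$ by the $q$-binomial theorem. The asserted expansion becomes
\[
\prod_{s=1}^j\frac{y-q_i^s}{1-yq_i^s}=\sum_{l=0}^j\frac{(q_i^{-j};q_i)_l(q_i^{j+1};q_i)_l(y;q_i)_l}{(q_i;q_i)_l^2\,(q_iy;q_i)_l}\,q_i^l,
\]
which is the $q$-Pfaff-Saalsch\"utz sum~\cite[(II.12)]{GR}.
\end{proof}

\section{Arc diagrams for traces on zero weight spaces}
Let $\bi=(i_1,\dots,i_L)$ be a word in $\{1,\dots,r\}$. An \emph{arc} is a pair $e=(s,t)$ with $s<t$ and $i_s=i_t$. We write $\alpha_e,v_e,q_e$ for $\alpha_{i_s},v_{i_s},q_{i_s}$. For distinct arcs $e=(s,t)$ and $f=(s',t')$, put
\[
\chi(e,f)=\begin{cases}
1&\text{if }s<s'<t<t'\text{ or }s'<s<t'<t,\\
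1/2&\text{if $e$ and $f$ have a common endpoint},\\
0&\text{otherwise.}
\end{cases}
\]

\begin{DEF}\label{multisum}
For a family $\bn=(n_e)$ of non-negative integers indexed by the arcs, let
\[
\wt(\bn)=v^{-\sum_{\{e,f\}}\chi(e,f)(\alpha_e,\alpha_f)n_en_f}\prod_e\frac{(-v_e)^{n_e}}{(q_e;q_e)_{n_e}},
\]
where the sum is over unordered pairs of distinct arcs. Put $n_s^+=\sum_{t<s}n_{(t,s)}$, $n_s^-=\sum_{t>s}n_{(s,t)}$ and $\delta(\bn)=(n_s^+-n_s^-)_s\in\mathbb Z^L$. For $\by\in\mathbb R[[v]]^L$, define
\[
G(\bi,\by)=\sum_{\delta\in\mathbb Z^L}\Bigg(\sum_{\delta(\bn)=\delta(\tilde\bn)=\delta}\wt(\bn)\wt(\tilde\bn)\prod_{s=1}^L(y_s;q_{i_s})_{n_s^++\tilde n_s^-}\Bigg).
\]
\end{DEF}

The inner sum is finite, because $\sum_ss\,\delta(\bn)_s=\sum_{(s,t)}(t-s)n_{(s,t)}$. It must be carried out first. For $\by=0$ we get a sum of squares,
\begin{equation}\label{squares}
G(\bi,0)=\sum_\delta\Big(\sum_{\delta(\bn)=\delta}\wt(\bn)\Big)^2.
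\end{equation}

\begin{THM}[The trace formula]\label{trace}
For all $\bi$ and $\by$, the terms of the sum over $\delta$ in $G(\bi,\by)$ tend to $0$, and
\[
\sum_\mu M_\mu\tr\big(R_{i_1}(y_1)\cdots R_{i_L}(y_L)\,\big|\,V_\mu[0]\big)=\prod_{s=1}^LC_{i_s}(y_s)\cdot G(\bi,\by).
\]
\end{THM}

For example, $\g=\mathfrak{sl}_2$, $\bi=(1,1)$ and $\by=0$ give the classical identity $\sum_{j\geq0}(-1)^jq^{j(j+1)/2}=(q)_\infty^2\sum_{n\geq0}q^n/(q)_n^2$.

The proof takes the rest of this section. Let $\cF$ be the free $\mathbb K$-algebra on $\theta_1,\dots,\theta_r$, graded by $\deg\theta_i=\alpha_i$. We also write $\theta_i$ for left multiplication by $\theta_i$. Define linear operators by $\partial_i1=\partial_i'1=0$ and
\begin{equation}\label{boson}
\begin{split}
\partial_i(\theta_jz)&=\frac{\delta_{ij}}{1-q_i}z+v^{-(\alpha_i,\alpha_j)}\theta_j\partial_iz,\\
\partial_i'(z\theta_j)&=\frac{\delta_{ij}}{1-q_i}z+v^{-(\alpha_i,\alpha_j)}(\partial_i'z)\theta_j.
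\end{split}
\end{equation}
By~\cite[Section~1.2]{Lusztig}, with $v$ inverted, $\cF$ has a symmetric form for which different degrees are orthogonal, $(1,1)=1$, $(\theta_ix,z)=(x,\partial_iz)$ and $(x\theta_i,z)=(x,\partial_i'z)$. Let $F_x$ be the result of substituting $F_i$ for $\theta_i$ in $x$. Let $u\mapsto u^*$ be the anti-involution of polynomials that exchanges $E_i$ and $F_i$.

For a polynomial $u$ of weight $0$ and $\eta\in Q$, put
\[
\tau_\eta(u)=\sum_\mu M_\mu\tr(u|V_\mu[\eta]).
\]
By~\eqref{growth} this converges. It tends to $0$ as $|\eta|\to\infty$, since only $|\mu|\geq|\eta|$ contributes.

\begin{LEM}\label{pairing}
If $x,z\in\cF$ have degree $\gamma$, then $\tau_\eta(F_x^*F_z)=v^{g(\eta,\gamma)}(x,z)$, where $g(\eta,\gamma)=\frac12(|\eta|^2+|\eta-\gamma|^2)$.
\end{LEM}
\begin{proof}
We may assume that $x$ is a monomial, and we use induction on its length. Length $0$ is Lemma~\ref{gauss}. Let $x=\theta_ix'$. On weight $\eta$, relation~\eqref{comm} gives
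\[
E_iF_z-F_zE_i=v^{-(\eta-\gamma,\alpha_i)-d_i}F_{\partial_iz}-v^{(\eta,\alpha_i)+d_i}F_{\partial_i'z}.
\]
Multiply on the left by $F_{x'}^*$ and apply $\tau_\eta$. Since $\tau_\eta(uE_i)=\tau_{\eta+\alpha_i}(E_iu)$, the induction hypothesis yields
\[
\tau_\eta(F_{\theta_ix'}^*F_z)-\tau_{\eta+\alpha_i}(F_{x'\theta_i}^*F_z)
=v^{g(\eta,\gamma)}(\theta_ix',z)-v^{g(\eta+\alpha_i,\gamma)}(x'\theta_i,z).
\]
Thus the difference of the two sides of the lemma is unchanged when $(\eta,\theta_ix')$ is replaced by $(\eta+\alpha_i,x'\theta_i)$. After a full rotation of $x$, it is unchanged under $\eta\mapsto\eta+\gamma$. It tends to $0$ as $|\eta|\to\infty$, so it vanishes.
\end{proof}

Our Fock space is $H=\cF\otimes\cF$, with vacuum $\Omega=1\otimes1$. We give $\cF_\beta\otimes\cF_\gamma$ the weight $\eta=\gamma-\beta$. On the weight space $H[\eta]$, define
\begin{align*}
F_i&=\theta_i\otimes1+v^{(\eta,\alpha_i)-d_i}\,1\otimes\partial_i,\\
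E_i&=1\otimes\theta_i+v^{-(\eta,\alpha_i)-d_i}\,\partial_i\otimes1,\\
\langle x\otimes z,x'\otimes z'\rangle&=v^{|\eta|^2/2}(x,x')(z,z').
\end{align*}
Different weight spaces are declared orthogonal. Then $E_i$ and $F_i$ are adjoint. They also satisfy~\eqref{comm}: in $E_iF_j-F_jE_i$ the terms acting on both tensor factors cancel, and by~\eqref{boson} the others add up to $\delta_{ij}v_i(v^{-(\eta,\alpha_i)}-v^{(\eta,\alpha_i)})/(1-q_i)$.

Let $\cH$ be the space of families $a=(a_\mu)$ with $a_\mu\in\operatorname{End}V_\mu[0]$ and $M_\mu\tr(a_\mu^*a_\mu)\to0$. It is complete for the positive definite form $\langle a,b\rangle=\sum_\mu M_\mu\tr(a_\mu^*b_\mu)$. Left multiplication by $R_i(y)$ has norm at most $1$ on $\cH$.

\begin{LEM}\label{isometry}
There is a linear map $\iota\colon H[0]\to\cH$ that preserves the forms and satisfies $\iota(u\Omega)=(u|_{V_\mu[0]})_\mu$ for all polynomials $u$ of weight $0$.
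\end{LEM}
\begin{proof}
Since $F_x\Omega=x\otimes1$, Lemma~\ref{pairing} gives $\langle\Omega,u\Omega\rangle=\tau_0(u)$ for $u=F_x^*F_z$. By~\eqref{comm}, any $u$ of weight $0$ acts on $H[0]$ and on all $V_\mu[0]$ as one and the same linear combination of such products. So the equality holds for all $u$, and $\langle u\Omega,u'\Omega\rangle=\tau_0(u^*u')$. In particular, $u\Omega=0$ implies that $u$ vanishes on every $V_\mu[0]$. Finally, $F_i$ and $E_i$ equal $\theta_i\otimes1$ and $1\otimes\theta_i$ up to terms that lower the degree. Hence every vector of $H$ has the form $u\Omega$.
\end{proof}

The spaces $\cH_\gamma=\iota(\cF_\gamma\otimes\cF_\gamma)$ are finite-dimensional and mutually orthogonal. Let $P_\gamma$ be the orthogonal projection onto $\cH_\gamma$, and let $\cH'$ be the closure of $\bigoplus_\gamma\cH_\gamma$. Every $a\in\cH'$ equals $\sum_\gamma P_\gamma a$, with terms tending to $0$.

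For the next two lemmas we fix $i$ and omit it from $E_i,F_i,\theta_i,\partial_i$ and $[n]_i$. On a weight $\eta$ with $(\eta,\alpha_i^\vee)=n$, the binomial theorem for $q$-commuting operators gives
\begin{equation}\label{divided}
F^{(k)}=\sum_{a+b'=k}v_i^{b'(n-k)}\theta^{(a)}\otimes\partial^{(b')},\qquad
E^{(k)}=\sum_{a'+b=k}v_i^{-a'(n+k)}\partial^{(a')}\otimes\theta^{(b)}.
\end{equation}
Induction from~\eqref{boson} gives
\begin{equation}\label{reorder}
\partial^{(b')}\theta^{(b)}=\sum_{s=0}^{\min(b,b')}\frac{v_i^{s(b+b')-2bb'}}{(q_i;q_i)_s}\,\theta^{(b-s)}\partial^{(b'-s)}.
\end{equation}

\begin{LEM}\label{invariance}
$R_i(y)\cH'\subset\cH'$.
\end{LEM}
\begin{proof}
Let $\Pi_j$ be left multiplication by the projection onto spin $j$. For $a\in\cH$ we have $\Pi_ja\to0$, and $R_i(y)a$ is a series in the $\Pi_ja$ with bounded coefficients. It therefore suffices to show $\Pi_j\iota(H[0])\subset\cH'$.

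If $\partial^{k+1}x=0$, then by~\eqref{reorder} $\partial^k$ kills $x-(q_i;q_i)_k\theta^{(k)}\partial^{(k)}x$. Hence $\cF=\sum_k\theta^{(k)}\ker\partial$. So $H[0]$ is spanned by vectors $\theta^{(k)}x\otimes\theta^{(k+p)}z$, where $x,z\in\ker\partial$ are homogeneous and $x\otimes z$ has weight $-p\alpha_i$. Fix such $x$ and $z$. We assume $p\geq0$. For $p<0$, exchange the two tensor factors and the roles of $E$ and $F$. By~\eqref{divided} and~\eqref{reorder},
\[
\xi_k:=E^{(k+p)}F^{(k)}(x\otimes z)=\sum_{s=0}^k\frac{v_i^{s(s+p)}}{(q_i;q_i)_s}\,\theta^{(k-s)}x\otimes\theta^{(k+p-s)}z.
\]
The $\xi_k$ span the same space as the vectors $\theta^{(k)}x\otimes\theta^{(k+p)}z$. Their norms are bounded, because $(\theta^{(k)}x,\theta^{(k)}x)=(x,x)/(q_i;q_i)_k$, and likewise for $z$.

Write $x\otimes z=u\Omega$ with $u$ of weight $-p\alpha_i$, so that $\iota(\xi_k)_\mu=E^{(k+p)}F^{(k)}u$. Only spins $j\geq p$ occur in $V_\mu[-p\alpha_i]$. On spin $j$ in this weight space, $E^{(k+p)}F^{(k)}=g_k(j)E^{(p)}$, where
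\[
g_k(j)=\frac{[p]!}{[k]!\,[k+p]!}\prod_{s=p}^{p+k-1}(X_j-X_s),\qquad X_s=[s][s+1].
\]
Thus $\Pi_j\iota(\xi_k)=g_k(j)\Pi_j\iota(\xi_0)$, and it remains to show $\Pi_j\iota(\xi_0)\in\cH'$ for fixed $j\geq p$. Newton interpolation at $X_p,X_{p+1},\dots$ gives, for each $j'\geq p$, the finite sum
\[
\delta_{jj'}=\sum_{k\geq j-p}c_k\,g_k(j'),\qquad
c_k=\frac{[k]!\,[k+p]!}{[p]!}\prod_{\substack{p\leq s\leq p+k\\ s\neq j}}\frac1{X_j-X_s}.
\]
We have $\ord_v[n]=-d_i(n-1)$, and $\ord_v(X_j-X_s)=-d_i(2s-1)$ for $s>j$. Hence $\ord_vc_k=d_i(p+1)k+O(1)$. The series $\sum_kc_k\iota(\xi_k)$ therefore converges in $\cH'$. Each of its components equals that of $\Pi_j\iota(\xi_0)$.
\end{proof}

For $\delta\in\mathbb Z$, define an operator on $H[0]$ by
\begin{equation}\label{vertex}
R_i^\delta(y)=C_i(y)\!\!\sum_{a-a'=b-b'=\delta}\!\!(-v_i)^{a+b'}(y;q_i)_{a+b'}\;v_i^{-aa'}\theta_i^{(a)}\partial_i^{(a')}\otimes v_i^{-bb'}\theta_i^{(b)}\partial_i^{(b')}.
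\end{equation}
On any given vector only finitely many terms are non-zero.

\begin{LEM}\label{matrix}
Let $\xi\in\cF_\gamma\otimes\cF_\gamma$. Then $P_{\gamma'}R_i(y)\iota(\xi)$ equals $\iota(R_i^\delta(y)\xi)$ if $\gamma'=\gamma+\delta\alpha_i$, and vanishes if $\gamma'-\gamma\notin\mathbb Z\alpha_i$.
\end{LEM}
\begin{proof}
Put
\[
N'_k=\sum_{a+b'=a'+b=k}v_i^{-aa'-bb'}\theta^{(a)}\partial^{(a')}\otimes\theta^{(b)}\partial^{(b')}.
\]
Expand $F^{(k)}E^{(k)}$ on $H[0]$ by~\eqref{divided} and~\eqref{reorder}. The exponent of $v_i$ is
\[
k(b'-a')+s(b+b')-2bb'=s^2-aa'-(b-s)(b'-s).
\]
Hence $F^{(k)}E^{(k)}=\sum_sv_i^{s^2}N'_{k-s}/(q_i;q_i)_s$. By Euler's formulas, $\sum_sv_i^{s^2}t^s/(q_i;q_i)_s$ and $\sum_s(-v_it)^s/(q_i;q_i)_s$ are inverse power series. So $N_{i,k}=N'_k$ on $H[0]$.

Let $\xi'\in\cF_{\gamma'}\otimes\cF_{\gamma'}$, and insert Lemma~\ref{expansion} into $\langle\iota(\xi'),R_i(y)\iota(\xi)\rangle$. By that lemma and~\eqref{growth}, the term indexed by $(k,\mu)$ has norm at most $2^{-k-|\mu|^2/2+O(1+|\mu|)}$. We may thus sum over $\mu$ first, and Lemma~\ref{isometry} gives
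\[
\langle\iota(\xi'),R_i(y)\iota(\xi)\rangle=C_i(y)\sum_k(-v_i)^k(y;q_i)_k\langle\xi',N'_k\xi\rangle.
\]
Only the terms of $N_k'$ with $\gamma'=\gamma+(a-a')\alpha_i$ contribute, which proves the lemma.
\end{proof}

\begin{LEM}\label{wick}
For non-negative integers $a_s,a_s'$, with the product ordered from left to right,
\[
\Big(1,\prod_{s=1}^Lv_{i_s}^{-a_sa_s'}\theta_{i_s}^{(a_s)}\partial_{i_s}^{(a_s')}\cdot1\Big)
=\sum_{\substack{\bn\\ n^+_s=a_s,\ n^-_s=a_s'}}\frac{v^{-\sum_{\{e,f\}}\chi(e,f)(\alpha_e,\alpha_f)n_en_f}}{\prod_e(q_e;q_e)_{n_e}}.
\]
\end{LEM}
\begin{proof}
First use ordinary powers. By~\eqref{boson}, the constant term is a sum over perfect matchings in which each letter $\partial_i$ is joined by a chord to a letter $\theta_i$ on its right. A chord of type $i$ contributes $1/(1-q_i)$. A crossing of chords of types $i$ and $j$ contributes $v^{-(\alpha_i,\alpha_j)}$. Collect the matchings that have $n_{(s,t)}$ chords from position $s$ to position $t$.

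If two arcs have four distinct endpoints, their chords cross exactly when $\chi=1$. If one arc ends where another begins, their chords do not cross, and the factors $v_{i_s}^{-a_sa_s'}$ supply the required power of $v$. Distributing the $a_s'$ letters $\partial$ at position $s$ among the arcs that begin there gives the Gaussian multinomial coefficient
\[
v_{i_s}^{-\sum_{\{e,f\}}n_en_f}\,[a_s']_{i_s}!\Big/\prod_e[n_e]_{i_s}!,
\]
where $e$ and $f$ run over those arcs. The same holds for the letters $\theta$ and the arcs that end at $s$. The matchings within one arc of type $i$ give $v_i^{-n_e(n_e-1)/2}[n_e]_i!$. After division by $\prod_s[a_s]_{i_s}!\,[a'_s]_{i_s}!$, such an arc is left with
\[
\frac{v_i^{-n_e(n_e-1)/2}}{(1-q_i)^{n_e}[n_e]_i!}=\frac1{(q_i;q_i)_{n_e}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trace}]
Write $R_s=R_{i_s}(y_s)$. Since $\iota(\Omega)$ is the family of identity operators, the left-hand side is $\langle\iota(\Omega),R_1\cdots R_L\iota(\Omega)\rangle$.

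If a family $(a_x)$ in $\cH'$ tends to $0$, then so does the family $(P_\gamma R_sa_x)_{\gamma,x}$. Indeed, $\|P_\gamma R_sa_x\|\leq\|a_x\|$, and for fixed $x$ Lemma~\ref{invariance} applies. By induction,
\[
R_1\cdots R_L\iota(\Omega)=\sum_{\gamma_1,\dots,\gamma_L}P_{\gamma_1}R_1\cdots P_{\gamma_L}R_L\iota(\Omega),
\]
with terms tending to $0$. By Lemma~\ref{matrix}, the left-hand side of the theorem equals
\[
\sum_{\delta\in\mathbb Z^L}\big\langle\Omega,R_{i_1}^{\delta_1}(y_1)\cdots R_{i_L}^{\delta_L}(y_L)\Omega\big\rangle,
\]
again with terms tending to $0$. Substitute~\eqref{vertex} and apply Lemma~\ref{wick} to the two tensor factors, with summation variables $\bn$ and $\tilde\bn$. Then $\delta(\bn)=\delta(\tilde\bn)=\delta$ and $a_s+b_s'=n_s^++\tilde n_s^-$. Moreover $\prod_s(-v_{i_s})^{a_s+b_s'}=\prod_e(-v_e)^{n_e+\tilde n_e}$. So the term indexed by $\delta$ is $\prod_sC_{i_s}(y_s)$ times the corresponding term of $G(\bi,\by)$.
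\end{proof}

\section{The tail of the $\g$ colored Jones polynomial for $T(2,2m)$}
We follow the conventions of~\cite{Yuasa18}. The two strands of $T(2,2m)$ are antiparallel, both are colored by $V_\lambda$, the framing is the blackboard framing, and the unknot has value $1$. A full twist acts on $V_\mu\subset V_\lambda\otimes V_\lambda^*$ by $q^{c(\mu)-2c(\lambda)}$. Hence the invariant is
\[
J_\lambda^{\g}(T(2,2m))=q^{-2mc(\lambda)}\sum_\mu[V_\lambda\otimes V_\lambda^*:V_\mu]\,q^{mc(\mu)}\frac{\dim_qV_\mu}{\dim_qV_\lambda},
\]
where $\dim_qV_\lambda=q^{-(\lambda,\rho)}\prod_{\alpha\in\Delta_+}(1-q^{(\lambda+\rho,\alpha)})/(1-q^{(\rho,\alpha)})$. Fix $\lambda$, let $S=\{i\mid(\lambda,\alpha_i)=0\}$, and normalize by
\[
\Psi_n^{(m)}=q^{2mc(n\lambda)-n(\lambda,\rho)}J_{n\lambda}^{\g}(T(2,2m)).
\]

\begin{DEF}
A series $\Psi^{(m)}\in\mathbb Z[[q]]$ is the \emph{tail} if $\Psi_n^{(m)}\equiv\Psi^{(m)}\bmod q^{n+1}$ for all $n\geq1$.
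\end{DEF}

\begin{PROP}\label{tail}
The tail exists, and
\[
\Psi^{(m)}=\prod_{\alpha\in\Delta_S}\frac1{1-q^{(\rho,\alpha)}}\cdot\sum_\mu\dim V_\mu^S\;q^{(m-1)c(\mu)}M_\mu.
\]
\end{PROP}
\begin{proof}
From the definitions,
\[
\Psi_n^{(m)}=\prod_{\alpha\in\Delta_+}\frac1{1-q^{(n\lambda+\rho,\alpha)}}\cdot\sum_\mu[V_{n\lambda}\otimes V_{n\lambda}^*:V_\mu]\,q^{(m-1)c(\mu)}M_\mu.
\]
The factors with $\alpha\notin\Delta_S$ are $1$ modulo $q^{n+1}$. By~\cite{PRV}, the multiplicity is the dimension of the subspace of $V_\mu[0]$ killed by $E_i^{n(\lambda,\alpha_i^\vee)+1}$ for all $i$. The conditions with $i\in S$ define $V_\mu^S$. Those with $i\notin S$ are vacuous unless $|\mu|\geq(n+1)|\alpha_i|$. In that case $M_\mu$ is divisible by $q^{(n+1)^2}$.
\end{proof}

Choose a reduced expression $w_S=s_{j_1}\cdots s_{j_\ell}$, and let $\beta_t$ be as in (F2). Write $(1,\dots,r)^k$ for the word $(1,\dots,r)$ repeated $k$ times, and put
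\begin{equation}\label{word}
\bi=\big((1,\dots,r)^{h(m-1)},j_1,\dots,j_\ell\big),\qquad
\by=\big(0,\dots,0,q^{(\rho,\beta_1)},\dots,q^{(\rho,\beta_\ell)}\big).
\end{equation}

\begin{THM}\label{main}
For all $\g$, $\lambda$ and $m\geq1$, the tail of $T(2,2m)$ colored by $n\lambda$ exists and equals both sides of
\begin{multline*}
\sum_{\mu}\dim V_\mu^S\;q^{\frac m2(\mu,\mu+2\rho)-(\mu,\rho)}
\frac{\prod_{\alpha\in\Delta_+}(1-q^{(\mu+\rho,\alpha)})}{\prod_{\alpha\in\Delta_S}(1-q^{(\rho,\alpha)})}\\
=\prod_{i=1}^r(q_i;q_i)_\infty^{h(m-1)}\prod_{\alpha\in\Delta_S}(q_\alpha;q_\alpha)_{(\rho,\alpha^\vee)-1}\cdot G(\bi,\by).
\end{multline*}
\end{THM}
\begin{proof}
The left-hand side is the series of Proposition~\ref{tail}. Apply Theorem~\ref{trace} to~\eqref{word}. By (F1) and Lemma~\ref{projector}, the trace on $V_\mu[0]$ is $q^{(m-1)c(\mu)}\dim V_\mu^S$. The roots $\beta_t$ run over $\Delta_S$. We have $C_i(0)=(q_i;q_i)_\infty$ and $C_{j_t}(q^{(\rho,\beta_t)})=(q_{\beta_t};q_{\beta_t})_{(\rho,\beta_t^\vee)}$. Now divide by $\prod_{\alpha\in\Delta_S}(1-q^{(\rho,\alpha)})$.
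\end{proof}

For $\g=\mathfrak{sl}_3$ and $\lambda=\omega_1$, the space $V_\mu^S$ has dimension $1$ if $\mu=j\rho$ and vanishes otherwise. This gives the left-hand side of Theorem~\ref{yuasa}. For regular $\lambda$, the set $S$ is empty and $G$ is the sum of squares~\eqref{squares}.

In Theorem~\ref{main} the number of repetitions of $(1,\dots,r)$ is a multiple of $h$. If it is prime to $h$, the false theta function is replaced by a product.

\begin{THM}\label{product}
Let $k\geq1$ be prime to $h$, and put $p=h+k$. Then
\[
\prod_{i=1}^r(q_i^p;q_i^p)_\infty\prod_{\alpha\in\Delta_+}(q^{(\rho,\alpha)};q_\alpha^p)_\infty(q_\alpha^pq^{-(\rho,\alpha)};q_\alpha^p)_\infty
=\prod_{i=1}^r(q_i;q_i)_\infty^k\cdot G\big((1,\dots,r)^k,0\big).
\]
\end{THM}
\begin{proof}
By (F1), the eigenvalues of $T_1\cdots T_r$ on $V_\mu[0]$ are $q^{c(\mu)/h}$ times $h$-th roots of unity. So $\tr(T_1\cdots T_r)^k=t_\mu q^{kc(\mu)/h}$ for a constant $t_\mu$. Setting $v=1$ shows that $t_\mu$ is the trace of the $k$-th power of a Coxeter element. Characters of $W$ are rational and $k$ is prime to $h$, so $t_\mu$ is also the trace of the Coxeter element itself.

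This trace was studied by Kostant~\cite{Kostant76}, and we recall its value. A Coxeter element fixes no non-zero weight, and its lifts to the adjoint group are conjugate to $\exp(2\pi\sqrt{-1}\rho^\vee/h)$~\cite{Kostant59}. Hence $t_\mu$ is the value of $a_{\mu+\rho}/a_\rho$ at that point. The value of $a_\nu$ there is anti-invariant in $\nu$ under the affine Weyl group $W\ltimes hQ$, and $\rho$ is the only weight in the interior of the fundamental alcove. Thus $t_\mu=\varepsilon(w)$ if $\mu+\rho=w(\rho+h\gamma)$ with $\gamma\in Q$, and $t_\mu=0$ otherwise. The weights $\mu$ with $t_\mu\neq0$ correspond bijectively to $\gamma\in Q$. By~\eqref{M}, the left-hand side of Theorem~\ref{trace} is
\[
\sum_{\gamma\in Q}\sum_{w\in W}\varepsilon(w)\,q^{p(h|\gamma|^2/2+(\rho,\gamma))+(\rho,\,\rho-w(\rho+h\gamma))}.
\]
Put $d_\alpha=|\alpha|^2/2$. Macdonald's identity~\cite{Macdonald} for the affine root system with real roots $\alpha+nd_\alpha\delta$ reads
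\begin{multline*}
\sum_{\gamma\in Q}\sum_{w\in W}\varepsilon(w)\,t^{h|\gamma|^2/2+(\rho,\gamma)}e^{w(\rho+h\gamma)-\rho}\\
=\prod_{i=1}^r(t^{d_i};t^{d_i})_\infty\prod_{\alpha\in\Delta_+}(e^{-\alpha};t^{d_\alpha})_\infty(t^{d_\alpha}e^\alpha;t^{d_\alpha})_\infty.
\end{multline*}
Substitute $t=q^p$ and $e^{-\alpha}=q^{(\rho,\alpha)}$.
\end{proof}

\begin{RMK}
Give $\mathbb Z^L$ the skew form $\{\epsilon_s,\epsilon_t\}=\frac12\operatorname{sgn}(t-s)(\alpha_{i_s},\alpha_{i_t})$, and let $X^aX^b=v^{-\{a,b\}}X^{a+b}$. Identify an arc $(s,t)$ with $\epsilon_t-\epsilon_s$. If $e$ precedes $f$ lexicographically, then $\{e,f\}=\chi(e,f)(\alpha_e,\alpha_f)$. So $G(\bi,0)$ is the constant term of
\[
\prod_e(-v_eX^e;q_e)_\infty^{-1}\cdot\prod_e(-v_eX^{-e};q_e)_\infty^{-1},
\]
with both products in lexicographic order. This is the form of the conjectural formula of~\cite{CS} for Schur indices of Argyres-Douglas theories. We do not carry out the comparison with the BPS spectra used there.
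\end{RMK}

We finish with $\g=\mathfrak{sl}_3$ and regular $\lambda$. If $\mu+\rho=a\omega_1+b\omega_2$, then $\mu\in Q$ means $a\equiv b\bmod3$, and in that case $\dim V_\mu[0]=\min(a,b)$. By Proposition~\ref{tail}, the tail $\Psi^{(m)}$ is the left-hand side below.

\begin{THM}\label{sl3}
For $m\geq2$,
\begin{multline*}
\sum_{\substack{a,b\geq1\\ a\equiv b\bmod3}}\min(a,b)\,q^{\frac m3(a^2+ab+b^2-3)-a-b+2}(1-q^a)(1-q^b)(1-q^{a+b})\\
=(q)_\infty^3\sum_{\substack{k_1\geq\dots\geq k_{m-1}\geq0\\ l_1\geq\dots\geq l_{m-1}\geq0}}
\frac{q^{\sum_s(k_s^2-k_sl_s+l_s^2+k_s+l_s)}}{\prod_{s=1}^{m-2}(q)_{k_s-k_{s+1}}(q)_{l_s-l_{s+1}}}\cdot
\frac{(q)_{k+l}^2}{(q)_k^3(q)_l^3(q)_{k+l+1}},
\end{multline*}
where $k=k_{m-1}$ and $l=l_{m-1}$.
\end{THM}
\begin{proof}
Identify $Q$ with $\{\kappa\in\mathbb Z^3\mid\kappa_1+\kappa_2+\kappa_3=0\}$, so that $\rho=(1,0,-1)$. For $k,l\geq0$, put
\[
D_{k,l}(\kappa)=\frac{(q)_{k+l}}{\prod_{i=1}^3(q)_{k-\kappa_i}(q)_{l+\kappa_i}},
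\]
where $1/(q)_n=0$ for $n<0$. This function of $\kappa$ is $W$-invariant and has finite support. The $A_2$ Bailey lemma~\cite{ASW} (see also~\cite[Section~4]{Warnaar}) states that
\begin{equation}\label{bailey}
\sum_{k'=0}^k\sum_{l'=0}^l\frac{q^{k'^2-k'l'+l'^2}}{(q)_{k-k'}(q)_{l-l'}}D_{k',l'}(\kappa)=q^{|\kappa|^2/2}D_{k,l}(\kappa).
\end{equation}
Define
\[
B^{(m)}_{k,l}=\sum_\mu\dim V_\mu[0]\;q^{(m-1)c(\mu)}M_\mu D_{k+1,l+1}(\mu+\rho).
\]
We have $c(\mu)=\frac12|\mu+\rho|^2-1$, and $D_{k',l'}(\mu+\rho)=0$ if $k'l'=0$. So~\eqref{bailey} gives
\[
B^{(m+1)}_{k,l}=\sum_{k'=0}^k\sum_{l'=0}^l\frac{q^{k'^2-k'l'+l'^2+k'+l'}}{(q)_{k-k'}(q)_{l-l'}}B^{(m)}_{k',l'}.
\]
As $k,l\to\infty$, the series $B_{k,l}^{(m)}$ tends to $\Psi^{(m)}/(q)_\infty^5$. Iterating the recursion $m-1$ times, we see that the theorem follows from
\begin{equation}\label{seed}
(1-q^{k+l+1})B^{(1)}_{k,l}=D_{k,l}(0).
\end{equation}

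To prove~\eqref{seed}, put $X=q^k$, $Y=q^l$, $z_i=q^{\kappa_i}$ and
\begin{align*}
f_1(z)&=z^{-1}(1-Yz)(1-qYz),\\
f_0(z)&=(1-qX/z)(1-qYz),\\
f_{-1}(z)&=z(1-X/z)(1-qX/z).
\end{align*}
For a permutation $\sigma$ of $(1,0,-1)$,
\[
q^{-(\kappa,\sigma)}D_{k,l}(\kappa-\sigma)=\frac{D_{k+1,l+1}(\kappa)}{(1-qXY)(1-q^2XY)}\prod_{i=1}^3f_{\sigma_i}(z_i).
\]
The alternating sum of the last product over $\sigma$ is a determinant. The coefficients of $f_1,f_0,f_{-1}$ in the basis $z^{-1},1,z$ satisfy
\[
\det\begin{pmatrix}1&-(1+q)Y&qY^2\\-qX&1+q^2XY&-qY\\ qX^2&-(1+q)X&1\end{pmatrix}=(1-qXY)^2(1-q^2XY).
\]
Therefore
\[
\sum_w\varepsilon(w)q^{-(\kappa,w\rho)}D_{k,l}(\kappa-w\rho)=(1-q^{k+l+1})D_{k+1,l+1}(\kappa)\sum_w\varepsilon(w)q^{-(\kappa,w\rho)}.
\]
Multiply by $q^{(|\kappa|^2+|\rho|^2)/2}e^\kappa$ and sum over $\kappa\in Q$. By~\eqref{M} we obtain
\[
a_\rho\sum_{\nu\in Q}q^{|\nu|^2/2}D_{k,l}(\nu)e^\nu=(1-q^{k+l+1})\sum_\mu M_\mu D_{k+1,l+1}(\mu+\rho)\,a_{\mu+\rho}.
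\]
Dividing by $a_\rho$ and taking constant terms gives~\eqref{seed}.
\end{proof}

For instance, when $m=2$ both sides are $1-2q+2q^3+q^4+O(q^6)$.

The inner sums of $G(\bi,\by)$ involve cancellation, and for general $\g$ we have not found a nested form like that of Theorem~\ref{sl3}.

\begin{QUE}
For every $\g$, can the right-hand side of Theorem~\ref{main} be rewritten as a nested sum of Andrews-Gordon type, with a summand given by a product formula?
\end{QUE}

\end{document}
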